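\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
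\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\str[2]{\,\big|\,[#1]_{#2}}
\newcommand\hs[2]{\langle #1,#2\rangle}

\begin{document}
\title[The symmetry group of the rank dissections]{The full symmetry group of the dissections of Dyson's rank function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(w,q)$ be the generating function of Dyson's rank. Garvan and Sarma showed that for a prime $p>3$ the group $\Gamma_0(p)$ permutes, up to constants, the modular elements of the $p$-dissections of the functions $R(\zeta_p^x,q)$. We show that the whole modular group acts on the span of these elements, suitably normalized, and we give the action explicitly. For $p\ge11$ the resulting representation of $\SL_2(\Fp)$ is the sum of all irreducible representations of dimension at least $p-1$ and of the right parity, each taken once. We extend the $\Gamma_0(p)$ law to all moduli prime to $6$, and we determine the exact symmetry group for every modulus. We also prove that the generalized eta-quotient identities known for $p\le19$ exist for every modulus prime to $6$. This answers a question of Garvan and Sarma.
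\end{abstract}
\maketitle

\section{Introduction}

The rank of a partition is its largest part minus its number of parts. Dyson \cite{Dy44} introduced it to account for Ramanujan's congruences
$$
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7,
$$
and Atkin and Swinnerton-Dyer \cite{AS} proved that it does so. If $N(m,n)$ counts the partitions of $n$ with rank $m$, then (see \cite{Ga88})
\begin{equation}\label{eq:R}
\begin{split}
R(w,q):=\sum_{n\ge0}\sum_m N(m,n)w^mq^n
&=\sum_{n\ge0}\frac{q^{n^2}}{(wq,q/w;q)_n}\\
&=\frac{1-w}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-wq^n},
\end{split}
\end{equation}
in the standard $q$-notation. At roots of unity $w\neq1$ these series are mock theta functions, and in 1987 Dyson \cite{Dy88} asked for a group-theoretical structure for such functions. Following Zwegers \cite{Zw02}, the modularity of $R(w,q)$ and of its dissections was studied by Bringmann and Ono \cite{BO}, Bringmann, Ono and Rhoades \cite{BOR}, Ahlgren and Treneer \cite{AT}, Hickerson and Mortenson \cite{HM}, Garvan \cite{Ga19}, and Garvan and Sarma \cite{GS}. In this paper we find the largest subgroup of $\SL_2(\Z)$ that acts on the elements of a dissection.

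We write $e(t)=\exp(2\pi it)$, $q=e(z)$ with $\im z>0$, $\eta(z)=q^{1/24}(q;q)_\infty$, $\zeta_N=e(1/N)$ and $\chi_{12}=\leg{12}{\cdot}$. For $A=\mat abcd\in\SL_2(\Z)$ we put $F\str Ak=(cz+d)^{-k}F(Az)$, and we let $S=\mat0{-1}10$ and $T=\mat1101$. When $(N,6)=1$ we put
$$
\psi(t)=\zeta_N^{\,t},\qquad
\delta(x)=\psi(-x/2)-\psi(x/2)=-2i(-1)^x\sin(\pi x/N).
$$
\emph{A fraction in the argument of $\psi$ is always read modulo $N$.} Thus $\psi(n/2)=(-1)^ne(n/2N)$.

\begin{definition}\label{def:K}
Let $N>1$, $(N,6)=1$ and $N\nmid x$. For $1\le a\le\frac12(N-1)$ let
$$
\Phi_{N,a}(q)=\sum_{n\ge0}\frac{q^{Nn^2}}{(q^a;q^N)_{n+1}(q^{N-a};q^N)_n}
-\begin{cases}0&\text{if }6a<N,\\1&\text{if }6a>N,\end{cases}
$$
and let
$$
\cR_N(\zeta_N^x,z)=q^{-\frac1{24}}R(\zeta_N^x,q)
-\chi_{12}(N)\,\delta(x)\sum_{a=1}^{\frac12(N-1)}(-1)^a\delta(6ax)\,q^{-\frac{(N-6a)^2}{24}}\Phi_{N,a}(q^N).
$$
The \emph{elements of the $N$-dissection} are defined by
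$$
\eta(Nz)\,\cR_N(\zeta_N^x,z/N)=\sum_{m\bmod N}\cK_{N,m}(\zeta_N^x,z),\qquad
\cK_{N,m}(\zeta_N^x,z)\in q^{m/N}\mathbb{C}((q)).
$$
We denote by $\cV_N$ the complex span of all the functions $\cK_{N,m}(\zeta_N^x,z)/\eta(Nz)$.
\end{definition}

For $N=p$ prime this agrees with \cite[Definition 1.4]{GS}. Garvan \cite{Ga19} showed that $\cK_{p,m}(\zeta_p,z)$ is a weakly holomorphic modular form of weight $1$, and found the action of $\Gamma_1(p)$ on it. The main theorem of Garvan and Sarma goes one step further.

\begin{theorem}[{\cite[Theorem 1.6]{GS}}]\label{thm:GS}
Let $p>3$ be prime and $A=\mat abpd\in\Gamma_0(p)$ with $1\le a,d\le p-1$. Then
$$
\cK_{p,m}(\zeta_p,z)\str A1=(-1)^{d+1}\frac{\sin(\pi/p)}{\sin(d\pi/p)}\,\zeta_p^{mab}\,\cK_{p,ma^2}(\zeta_p^d,z).
$$
\end{theorem}

The two classical cases suggest that more is true. Let
$$
f_{N,k}(z)=q^{(N-2k)^2/8N}(q^k,q^{N-k},q^N;q^N)_\infty .
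$$
If $\zeta$ is a primitive fifth root of unity, Ramanujan's $5$-dissection \cite[Chapter 2]{AB} says that $\cK_{5,m}(\zeta,z)/\eta(5z)$, for $m=0,\dots,4$, equals
\begin{equation}\label{eq:five}
0,\quad \frac{f_{5,2}^3}{\eta^2},\quad \frac{f_{5,1}f_{5,2}^2}{\eta^2},\quad
(\zeta+\zeta^{-1})\frac{f_{5,1}^2f_{5,2}}{\eta^2},\quad
-(\zeta+\zeta^{-1})\frac{f_{5,1}^3}{\eta^2}.
\end{equation}
Likewise the $7$-dissection \cite[Entry 2.1.5]{AB}, listed in \cite[Section 1]{GS}, shows that $\cV_7$ has as a basis the six functions $f_{7,i}f_{7,j}/\eta$ with $1\le i\le j\le3$. These are symmetric powers of vectors of theta functions, so $\cV_5$ and $\cV_7$ are stable under the whole modular group. Our main result is that this holds for every prime $p>3$. To remove the multiplier system we put
\begin{equation}\label{eq:L}
\cL_{m,x}(z)=\frac{\eta(z)^N}{\delta(x)\,\eta(Nz)}\,\cK_{N,m}(\zeta_N^x,z),\qquad
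\kappa=\frac{N+1}2,\qquad
\gamma=\frac{\chi_{12}(N)(-i)^{\frac{N-1}2}}{\sqrt N}.
\end{equation}
Note that $\cL_{m,-x}=-\cL_{m,x}$. We set $\cL_{m,0}=0$.

\begin{theorem}\label{thm:main}
Let $N=p>3$ be prime. The functions $\cL_{m,x}$ are cusp forms of weight $\kappa$ on $\Gamma(p)$, and their span is stable under $\SL_2(\Z)$. For $p\nmid x$ we have $\cL_{m,x}\str T\kappa=\psi(m)\cL_{m,x}$ and
\begin{equation}\label{eq:S}
\begin{split}
\cL_{m,x}\str S\kappa
={}&\frac1p\sum_{y=1}^{p-1}\sum_{n=0}^{p-1}\leg{xy}{p}\,
\psi\Big(\frac{3xy}2-\frac{mx}y-\frac{ny}x\Big)\cL_{n,y}\\
&-\gamma\sum_{\substack{y\bmod p\\3y^2\equiv-2m}}\psi(3xy)\sum_{n=0}^{p-1}\cL_{n,y}.
\end{split}
\end{equation}
\end{theorem}

Thus $\eta^p\,\cV_p$ is a representation of $\SL_2(\Fp)$. We determine it.

\begin{theorem}\label{thm:rep}
Let $p>3$ be prime.
\begin{enumerate}
\item[(i)] If $p\ge11$ then $\eta^p\,\cV_p$ has dimension $\frac12p(p-1)$. It is the direct sum of all irreducible representations of $\SL_2(\Fp)$ of dimension $p-1$, $p$ or $p+1$ on which $-I$ acts as $(-1)^{(p+1)/2}$, each occurring once.
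\item[(ii)] If $p=5$ or $7$ then $\eta^p\,\cV_p$ is irreducible of dimension $p-1$.
\item[(iii)] For any one residue $m\not\equiv0\pmod p$, the functions $\cL_{m,x}$ with $1\le x\le p-1$ generate $\eta^p\,\cV_p$ under $\SL_2(\Z)$.
\end{enumerate}
\end{theorem}

For example, the decomposition for $p=11$ is $55=10+10+11+12+12$. By \cite[Corollary 4.12]{GS}, three elements of the $p$-dissection determine the rest through $\Gamma_0(p)$ and Galois conjugation. Part (iii) says that under the full group one element and its conjugates generate them all.

It is natural to ask whether Theorem \ref{thm:main} holds for every modulus. It does not, and we can say exactly what replaces it. First, Theorem \ref{thm:GS} needs no primality.

\begin{theorem}\label{thm:G0}
Let $N>1$, $(N,6)=1$ and $N\nmid x$. Then $\cL_{m,x}$ is a cusp form of weight $\kappa$ on $\Gamma(N)$, and for every $A=\mat abcd\in\Gamma_0(N)$,
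$$
\cK_{N,m}(\zeta_N^x,z)\str A1=\frac{\delta(x)}{\delta(dx)}\,\psi(mab)\,\cK_{N,ma^2}(\zeta_N^{dx},z).
$$
\end{theorem}

When $(N,6)>1$ the series $\Phi_{N,a}$ cannot correct any element of the dissection (see Section \ref{sec:six}). In that case we let $\cV_N$ be the space of those linear combinations of the series
$$
\sum_{n\equiv t\ (\mathrm{mod}\ N)}\ \sum_k N(k,n)\,\zeta_N^{kx}\,q^{(24n-1)/24N}\qquad(t,x\in\Z,\ N\nmid x)
$$
which need no correction, in the sense that the non-holomorphic parts of their completions \eqref{eq:Mhat} cancel. One has $\cV_2=\cV_3=0$.

\begin{theorem}\label{thm:group}
Let $N\ge4$, and let $\rad N$ be the product of the primes dividing $N$. The group of all $A\in\SL_2(\Z)$ with $\cV_N\str A{1/2}=\cV_N$ is
$$
\begin{cases}
\SL_2(\Z)&\text{if $N$ is prime},\\
\Gamma_0(N)&\text{if $N$ is composite and $(N,6)=1$},\\
\Gamma_0(\rad N)&\text{if $(N,6)>1$}.
\end{cases}
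$$
\end{theorem}

Our last result concerns identities like \eqref{eq:five}. As in \cite[Section 3]{GS}, let $\mathfrak F(m,N)$ be the set of generalized eta-quotients
$$
j(N,\vec n,z)=\eta(Nz)^{n_0}\prod_{k=1}^{\frac12(N-1)}f_{N,k}(z)^{n_k}\qquad(n_k\in\Z)
$$
that satisfy
\begin{gather}
n_0+\sum_{k\ge1}n_k=2,\qquad n_0+3\sum_{k\ge1}n_k\equiv0\pmod{24},\label{eq:cond}\\
\sum_{k\ge1}k^2n_k\equiv2m\pmod N.\label{eq:condm}
\end{gather}
Dissections in terms of such products are known for $p=5,7$ \cite{AS}, $p=11$ \cite{AH} (see also \cite{Bor}), $p=13$ \cite{OB}, and $p=17,19$ \cite{GS}. Garvan and Sarma found theirs by computer search, and asked in \cite[Section 8]{GS} for a proof that such identities exist for all larger primes. Hickerson and Mortenson \cite{HM} treat every modulus, but they express the undissected modular part, and use more general theta functions.

\begin{theorem}\label{thm:eta}
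Let $N>1$, $(N,6)=1$ and $N\nmid x$. Then $\cK_{N,m}(\zeta_N^x,z)$ is a linear combination of elements of $\mathfrak F(m,N)$ with coefficients in $\Z[\zeta_N]$.
\end{theorem}

The proof is constructive. It follows (Corollary \ref{cor:sym}) that for every prime $p>3$ there is an identity for $\cK_{p,0}$ with the coefficient symmetry of \cite[Theorem 1.8]{GS}. In that theorem the existence of an identity is a hypothesis.

We use several ideas from earlier work. Modular forms are obtained by cancelling non-holomorphic parts in \cite{BO,BOR,Za,Ga19}. In \cite{BO,Ga19} the completed rank function is placed in a larger family of Maass forms on which $\SL_2(\Z)$ acts; the point of Theorem \ref{thm:main} is that the dissection elements need no enlargement. Weil representations were applied to the mock theta conjectures by Andersen \cite{An}, and to an analogue involving the rank modulo $11$ by Nasri-Roudsari \cite{NR}. The proof of Theorem \ref{thm:eta} uses the theta quotients of \cite[Lemma 7]{AS}, and the norm device that Kolberg \cite{Ko} used to dissect $1/\eta$.

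The paper is arranged as follows. Section 2 recalls the completed rank function and estimates it at the cusps. In Section 3 we prove the transformation laws, with $w$ as a free variable. Section 4 completes the proofs of Theorems \ref{thm:main} and \ref{thm:G0} and proves Theorem \ref{thm:rep}. Theorems \ref{thm:group} and \ref{thm:eta} are proved in Sections 5 and 6.

\section{Preliminary definitions and results}

\subsection{The completed rank function}
Let $w=e(u)$ and $v=\im z$. Powers are defined by $w^t=e(tu)$ and $q^t=e(tz)$. Let $E(t)=2\int_0^te^{-\pi s^2}ds$, so that $|\sgn(t)-E(t)|\le e^{-\pi t^2}$. Define
$$
\cM(u;z)=\frac{q^{-1/24}R(w,q)}{w^{-1/2}-w^{1/2}}
$$
and
\begin{equation}\label{eq:Mhat}
\Mh(u;z)=\cM(u;z)-\frac12\sum_{n\in\Z}\chi_{12}(n)
\Big\{\sgn(n)-E\Big(\big(n-\tfrac{6\im u}{v}\big)\sqrt{\tfrac v6}\Big)\Big\}w^{\frac n2}q^{-\frac{n^2}{24}}.
\end{equation}
By \eqref{eq:R} the poles of $\cM$ are simple and lie in $\Z z+\Z$, and
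\begin{equation}\label{eq:res}
\cM(u;z)=\frac{1}{-2\pi iu\,\eta(z)}+O(1)\qquad(u\to0).
\end{equation}

\begin{theorem}[Zwegers \cite{Zw02,Zw19}]\label{thm:Zw}
We have
$$
\Mh(u+1;z)=\Mh(-u;z)=-\Mh(u;z),\qquad \Mh(u+z;z)=-w^3q^{3/2}\Mh(u;z),
$$
and for $A=\mat abcd\in\SL_2(\Z)$,
$$
\eta(Az)\,\Mh\Big(\frac u{cz+d};Az\Big)=(cz+d)\,e\Big(\frac{-3cu^2}{2(cz+d)}\Big)\,\eta(z)\,\Mh(u;z).
$$
\end{theorem}

\begin{remark}
This is the transformation law of the completed level $3$ Appell function of \cite{Zw19}, because $\eta(z)\Mh(u;z)=\widehat A_3(u,0;z)$. Indeed \eqref{eq:R} gives $A_3(u,0;z)/\eta(z)=\cM(u;z)-w^{1/2}q^{-1/24}$. The correction term divided by $\eta(z)$ is
$$
\frac12\sum_{j=1}^2\sum_{\nu\in\frac12+\Z}(-1)^{\nu-\frac12}
\Big\{\sgn(\nu)-E\Big(\big(\nu-\tfrac j3+\tfrac{\im u}v\big)\sqrt{6v}\Big)\Big\}w^{j-3\nu}q^{-\frac{(j-3\nu)^2}6},
$$
and the substitution $n=2j-6\nu$ gives \eqref{eq:Mhat}.
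\end{remark}

\subsection{Behaviour at the cusps}
For real $(\alpha,\beta)\notin\Z^2$ put
$$
G(\alpha,\beta;z)=q^{-3\alpha^2/2}\,\Mh(\alpha z+\beta;z).
$$
We write $F_1\doteq F_2$ if $F_1$ is a nonzero constant multiple of $F_2$. By Theorem \ref{thm:Zw}, $G$ depends up to $\doteq$ only on $\pm(\alpha,\beta)$ modulo $\Z^2$, and
\begin{equation}\label{eq:Gt}
G(\alpha,\beta;z+t)=e\big(-t(1-6\alpha)^2/24\big)\,G(\alpha,\beta;z)\qquad\text{if }t,\,t\alpha\in\Z.
\end{equation}

\begin{lemma}\label{lem:growth}
As $v\to\infty$ we have $|G(\alpha,\beta;z)|\asymp|q|^{-(1-6\alpha)^2/24}$ if $0\le\alpha<\frac16$, and $G(\alpha,\beta;z)=O(1)$ if $\frac16\le\alpha\le\frac12$.
\end{lemma}

\begin{proof}
Here $w=e(\beta)q^\alpha$ and $R(w,q)=1+O(|q|)$, and $G$ equals
$$
e(\tfrac\beta2)\,q^{-\frac{(1-6\alpha)^2}{24}}\frac{R(w,q)}{1-w}
-\frac12\sum_n\chi_{12}(n)\Big\{\sgn(n)-E\big((n-6\alpha)\sqrt{v/6}\,\big)\Big\}e(\tfrac{n\beta}2)\,q^{-\frac{(n-6\alpha)^2}{24}}.
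$$
A term with $\sgn(n)=\sgn(n-6\alpha)$ is at most $e^{-\pi(n-6\alpha)^2v/12}$ in absolute value, so these terms contribute $O(1)$. The only other term is $n=1$ when $\alpha\ge\frac16$. This settles $\alpha\le\frac16$. If $\alpha>\frac16$, the term $n=1$ contributes $-e(\frac\beta2)q^{-(1-6\alpha)^2/24}+O(1)$. It cancels the leading term and leaves $O(|q|^{\alpha-(1-6\alpha)^2/24})+O(1)=O(1)$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $M$ be an upper triangular integer matrix of determinant $N>0$, and let $A\in\SL_2(\Z)$. Let $c_1,c_2$ be the entries of the first column of $MA$, let $g=(c_1,c_2)$, and write $MA=A'\mat gh0{N/g}$ with $A'\in\SL_2(\Z)$ and $h\in\Z$. Then
$$
G(\alpha,\beta;Mz)\str A{1/2}\doteq G\Big(\alpha',\beta';\frac{g^2z+gh}N\Big)=O\big(|q|^{-g^2/24N}\big)\qquad(v\to\infty),
$$
where $(\alpha',\beta')=(\alpha,\beta)A'$. In particular $\alpha'=(\alpha c_1+\beta c_2)/g$.
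\end{lemma}

\begin{proof}
Write $A'=\mat abcd$, $\tau=(g^2z+gh)/N$ and $u=\alpha'\tau+\beta'$. Then $MAz=A'\tau$, and
$$
\frac u{c\tau+d}=\alpha A'\tau+\beta,\qquad
\alpha^2A'\tau+\frac{cu^2}{c\tau+d}=\alpha'^2\tau+\alpha'\beta'-\alpha\beta .
$$
So Theorem \ref{thm:Zw} gives $G(\alpha,\beta;A'\tau)\doteq(c\tau+d)^{1/2}G(\alpha',\beta';\tau)$. Since $M$ is upper triangular, $c\tau+d$ is a constant multiple of the automorphy factor of $A$. The bound follows from Lemma \ref{lem:growth}.
\end{proof}

\subsection{Modular transformations}
Let $N>1$ and $(N,6)=1$. For a function $F(u;z)$, a matrix $A=\mat abcd\in\SL_2(\Z)$ and $\lambda,\mu\in\Z$, define
\begin{align*}
F|A&=(cz+d)^{-\kappa}\,e\Big(\frac{3Ncu^2}{2(cz+d)}\Big)F\Big(\frac u{cz+d};Az\Big),\\
F|\hs\lambda\mu&=(-1)^{\lambda+\mu+\lambda\mu}\,e\Big(-\frac{3(\lambda^2z+\lambda\mu)}{2N}-3\lambda u\Big)F\Big(u+\frac{\lambda z+\mu}N;z\Big).
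\end{align*}
These are the usual operators of weight $\kappa$ and index $-3N/2$ \cite[\S1]{EZ}, apart from the sign $(-1)^{\lambda+\mu+\lambda\mu}$, which is $\SL_2(\Z)$-invariant. They act on the right, and
\begin{equation}\label{eq:heis}
\hs\lambda\mu A=A\hs{a\lambda+c\mu}{b\lambda+d\mu},\qquad
\hs\lambda\mu=\psi(-3\lambda\mu/2)\,\hs0\mu\hs\lambda0 .
\end{equation}
Also $\hs\lambda0=\hs10^\lambda$ and $\hs0\mu=\hs01^\mu$. If $F$ is continuous at $u=0$ apart from a simple pole, we define its constant term by
$$
F^\circ(z)=\lim_{u\to0}\tfrac12\big(F(u;z)+F(-u;z)\big).
$$
Clearly $(F|A)^\circ=F^\circ\str A\kappa$. Finally, the standard criterion for eta-quotients \cite[Theorem 1.64]{On} gives
\begin{equation}\label{eq:etaN}
\frac{\eta(z)^N}{\eta(Nz)}\str A{\kappa-1}=\leg dN\frac{\eta(z)^N}{\eta(Nz)}\qquad(A\in\Gamma_0(N)).
\end{equation}

\section{Main symmetry result}

In this section and the next, $N>1$ and $(N,6)=1$.

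\subsection{Reformulating the theorems}
Define
$$
P_0=\chi_{12}(N)\,\eta(z)^N\Mh(Nu;Nz),\qquad Q_0=\eta(z)^N\Mh(u;z/N),
$$
and $P_y=P_0|\hs y0$, $Q_x=Q_0|\hs0x$. Explicitly,
\begin{equation}\label{eq:Py}
P_y=\chi_{12}(N)(-1)^y\eta(z)^Nq^{-3y^2/2N}w^{-3y}\,\Mh(Nu+yz;Nz).
\end{equation}
By Theorem \ref{thm:Zw}, these functions depend only on $x$ and $y$ modulo $N$, and
\begin{equation}\label{eq:inv}
P_y|\hs0x=\psi(-3xy)P_y,\qquad Q_0|\hs10=Q_0.
\end{equation}
Let $\cP$ be the complex span of the $P_y$.

\begin{prop}\label{prop:PQ}
For $A=\mat abcd\in\Gamma_0(N)$ we have
\begin{equation}\label{eq:PA}
P_y|A=\leg dN\psi(-3aby^2/2)\,P_{ay}.
\end{equation}
Moreover $P_y|S=\gamma\,Q_{-y}$ and $Q_x|S\in\cP$. The group $\Gamma(N)$ fixes $P_y|B$ for every $B\in\SL_2(\Z)$.
\end{prop}

\begin{proof}
Theorem \ref{thm:Zw} for the matrix $\mat a{Nb}{c/N}d$, together with \eqref{eq:etaN}, gives $P_0|A=\leg dNP_0$. Hence $P_y|A=\leg dNP_0|\hs{ay}{by}$, and \eqref{eq:PA} follows from \eqref{eq:heis} and \eqref{eq:inv}.

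Theorem \ref{thm:Zw} for $S$ at the point $(u;z/N)$, and $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$, give
$$
P_0|S=\chi_{12}(N)\,z^{-\kappa}\,\frac{(-iz)^{N/2}}{(-iz/N)^{1/2}}\cdot\frac zN\,Q_0=\gamma\,Q_0 .
$$
Since $\hs y0S=S\hs0{-y}$, we get $P_y|S=\gamma Q_{-y}$. Then $Q_x|S=\gamma^{-1}P_{-x}|(-I)\in\cP$. The last assertion holds because $\Gamma(N)$ is normal and fixes each $P_y$, by \eqref{eq:PA}.
\end{proof}

From now on we may therefore compute with matrices modulo $N$. For $m$ and $x$ modulo $N$ define
\begin{equation}\label{eq:D}
D_x=Q_x-\sum_{y\bmod N}\psi(-3xy)P_y,\qquad
L_{m,x}=\frac1N\sum_{r\bmod N}\psi(-rm)\,D_x|T^r.
\end{equation}
Thus $D_x=D_0|\hs0x$ and $D_x|T^r=\sum_n\psi(rn)L_{n,x}$.

\begin{prop}\label{prop:mero}
\begin{enumerate}
\item[(i)] Each $D_x$ is meromorphic in $u$.
\item[(ii)] No nonzero element of $\cP$ is meromorphic in $u$.
\item[(iii)] If $N\nmid x$ then $\delta(x)D_x^\circ=\eta(z)^N\cR_N(\zeta_N^x,z/N)$. For all $m$ and $x$ we have $L_{m,x}^\circ=\cL_{m,x}$.
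\end{enumerate}
\end{prop}

\begin{proof}
Put
$$
X_y=-\frac{\eta(z)^N}2\sum_{\ell\equiv-6y\ (\mathrm{mod}\ N)}\chi_{12}(\ell)
\Big\{\sgn(\ell)-E\Big(\big(\ell-\tfrac{6N\im u}v\big)\sqrt{\tfrac v{6N}}\Big)\Big\}w^{\frac\ell2}q^{-\frac{\ell^2}{24N}}.
$$
Only odd $\ell$ occur, so $X_y|\hs0x=\psi(-3xy)X_y$. Hence \eqref{eq:Mhat} gives
\begin{equation}\label{eq:Dhol}
D_x=(-1)^x\eta(z)^N\cM\Big(u+\frac xN;\frac zN\Big)-\sum_{y\bmod N}\psi(-3xy)(P_y-X_y).
\end{equation}
Insert \eqref{eq:Mhat} in \eqref{eq:Py} and put $\ell=Nn-6y$, so that $\chi_{12}(\ell)=(-1)^y\chi_{12}(N)\chi_{12}(n)$. The non-holomorphic sum becomes $X_y$, except that $\sgn(n)$ stands in place of $\sgn(\ell)$. This affects finitely many terms, so $P_y-X_y$ is meromorphic. This proves (i).

If $\sum c_yP_y$ is meromorphic then so is $\sum c_yX_y$. Applying $\partial/\partial\bar u$ and taking $u$ real, we obtain
$$
\sum_y c_y\sum_{\ell\equiv-6y\ (\mathrm{mod}\ N)}\chi_{12}(\ell)\,e^{-\pi\ell^2v/6N}q^{-\ell^2/24N}\,e(\ell u/2)=0 .
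$$
Every coefficient of this Fourier series vanishes. Each class modulo $N$ contains an integer prime to $6$, so all $c_y=0$. This proves (ii).

For $y=a$ with $1\le a\le\frac12(N-1)$, the only affected term is $n=1$, and it is affected exactly when $6a>N$. By the first series in \eqref{eq:R},
$$
(P_a-X_a)^\circ=\chi_{12}(N)(-1)^a\eta(z)^Nq^{-(N-6a)^2/24N}\,\Phi_{N,a}(q).
$$
Both $P_y$ and $X_y$ change sign under $(y,u)\mapsto(-y,-u)$, so $(P_y-X_y)^\circ$ is odd in $y$. Now \eqref{eq:Dhol} gives the first statement of (iii). The second follows on sorting the exponents of $q$ modulo $1$; for $x=0$ we use that $D_0$ is odd in $u$.
\end{proof}

By (iii), the transformation laws of Theorems \ref{thm:main} and \ref{thm:G0} are the constant terms of the following identities, in which $w$ is arbitrary.

\begin{theorem}\label{thm:two}
For all $m$, $x$ and $A=\mat abcd\in\Gamma_0(N)$,
\begin{equation}\label{eq:LA}
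L_{m,x}|A=\leg dN\psi(mab)\,L_{ma^2,dx}.
\end{equation}
If $N=p$ is prime then, with subscripts read modulo $p$,
\begin{equation}\label{eq:LS}
\begin{split}
L_{m,x}|S={}&\frac1p\sum_{r=1}^{p-1}\sum_{n=0}^{p-1}\leg rp\psi\Big(\frac{3x^2-2n}{2r}-mr\Big)L_{n,x/r}\\
&-\gamma\sum_{\substack{y\bmod p\\3y^2\equiv-2m}}\psi(3xy)\sum_{n=0}^{p-1}L_{n,y}.
\end{split}
\end{equation}
\end{theorem}

Indeed, \eqref{eq:LA} and \eqref{eq:etaN} give the formula of Theorem \ref{thm:G0} and the invariance of $\cL_{m,x}$ under $\Gamma(N)$. Putting $y=x/r$ in the first sum of \eqref{eq:LS} gives \eqref{eq:S}.

\subsection{Proof of Theorem \ref{thm:two}}
Let $C=\mat a00d\in\SL_2(\Z/N\Z)$. By \eqref{eq:PA}, $P_y|C=\leg dNP_{ay}$. Since $SC=C^{-1}S$,
$$
Q_x|C=\gamma^{-1}P_{-x}|C^{-1}S=\leg dNQ_{dx}.
$$
Hence $D_x|C=\leg dND_{dx}$. Modulo $N$ we have $T^rA=CT^{r'}$, where $r'=bd+rd^2$, that is, $r=a^2r'-ab$. Therefore
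$$
L_{m,x}|A=\leg dN\frac1N\sum_{r'\bmod N}\psi(mab-ma^2r')\,D_{dx}|T^{r'},
$$
which is \eqref{eq:LA}.

Now let $N=p$. For $r\not\equiv0$ we have, in $\SL_2(\Fp)$,
$$
ST^rS=\begin{pmatrix}-1&0\\r&-1\end{pmatrix}=\begin{pmatrix}1/r&-1\\0&r\end{pmatrix}S\,T^{-1/r}.
$$
This is the only step that uses primality. By Proposition \ref{prop:PQ},
$$
Q_x|T^rS=\gamma^{-1}P_{-x}|ST^rS=\leg rp\psi\Big(\frac{3x^2}{2r}\Big)\,Q_{x/r}|T^{-1/r},
$$
while $Q_x|T^rS\in\cP$ if $r\equiv0$. Also $P_{-y}|T^rS=\gamma\,\psi(-3ry^2/2)\,Q_y$. Since $Q_y|T^s\equiv D_y|T^s$ modulo $\cP$, the identity
\begin{equation}\label{eq:DS}
D_x|T^rS=\leg rp\psi\Big(\frac{3x^2}{2r}\Big)D_{x/r}|T^{-1/r}
-\gamma\sum_{y\bmod p}\psi\Big(3xy-\frac{3ry^2}2\Big)D_y
\end{equation}
holds modulo $\cP$, the first term on the right being omitted when $r\equiv0$. Both sides are meromorphic in $u$. By Proposition \ref{prop:mero}(ii), \eqref{eq:DS} therefore holds exactly. Multiplying by $\psi(-rm)/p$ and summing over $r$ gives \eqref{eq:LS}.\qed

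\section{Orders at cusps and the structure of \texorpdfstring{$\cV_p$}{Vp}}

Let $\cH$ be the span of the functions $P_a^\circ\str A\kappa$, where $1\le a\le\frac12(N-1)$ and $A\in\SL_2(\Z)$. Since $P_{-a}^\circ=-P_a^\circ$, equation \eqref{eq:PA} shows that it is enough to let $A$ run over representatives $A_i$ of $\Gamma_0(N)\backslash\SL_2(\Z)$. The space $\eta^N\cV_N$ is spanned by the functions
\begin{equation}\label{eq:span}
D_x^\circ\str{T^r}\kappa=-\gamma^{-1}P_x^\circ\str{ST^r}\kappa-\sum_{a=1}^{\frac12(N-1)}\delta(6ax)\,\psi(-3ra^2/2)\,P_a^\circ,
\end{equation}
with $1\le x\le\frac12(N-1)$ and $r$ modulo $N$. So it lies in $\cH$.

We have $P_a^\circ\doteq\eta(z)^NG(a/N,0;Nz)$. As $v\to\infty$, Lemmas \ref{lem:growth} and \ref{lem:cusp} give
\begin{equation}\label{eq:ord}
\begin{aligned}
|P_a^\circ|&\asymp|q|^{(N^2-(N-6a)^2)/24N}&&\text{if }6a<N,\\
P_a^\circ&=O(|q|^{N/24})&&\text{if }6a>N,\\
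P_a^\circ\str A\kappa&=O(|q|^{(N^2-g^2)/24N})&&\text{if }A=\mat{*}{*}{c}{*},\ g=(c,N).
\end{aligned}
\end{equation}
If $A\notin\Gamma_0(N)$ then $g\le N/5$. Hence every element of $\cH$ tends to $0$. As $\cH$ is stable under $\SL_2(\Z)$, the holomorphic functions $\cL_{m,x}$ vanish at every cusp. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:G0}.

\begin{lemma}\label{lem:indep}
Let $N\ge11$. If $\sum_i\sum_{a=1}^{(N-1)/2}c_{i,a}\,P_a^\circ\str{A_i}\kappa=0$, then $c_{i,a}=0$ whenever $(a,N)=1$.
\end{lemma}

\begin{proof}
Fix $i$ and $a$ with $(a,N)=1$. Apply $A_i^{-1}$ to the relation, and then a matrix of $\Gamma_0(N)$ whose upper left entry is inverse to $a$ modulo $N$. By \eqref{eq:PA} we get a relation of the same kind, in which the coefficient of $P_1^\circ$ is a nonzero multiple of $c_{i,a}$. Since $N-6>N/5$, the estimates \eqref{eq:ord} show that every other term is $o(|P_1^\circ|)$. So $c_{i,a}=0$.
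\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
We use two facts from the character table of $\SL_2(\Fp)$ \cite{Bon}.
\begin{enumerate}
\item[(a)] In an irreducible representation of dimension $p-1$, $p$ or $p+1$, each primitive $p$-th root of unity is a simple eigenvalue of $T$.
\item[(b)] Among these representations, those on which $-I$ acts as $(-1)^\kappa$ are as follows: $\lfloor p/4\rfloor$ of dimension $p-1$, the same number of dimension $p+1$, and one of dimension $p$ if $p\equiv3\pmod4$.
\end{enumerate}
Let $\Pi$ be the direct sum of the representations in (b). Its dimension is $\frac12p(p-1)$.

The function $P_1^\circ$ generates $\cH$, by \eqref{eq:PA}. It is an eigenvector of $T$ and $-I$, with eigenvalues $\psi(-3/2)$ and $(-1)^\kappa$. So $\cH$ is a quotient of the representation $\mathcal I$ induced from this character of $\{\pm T^r\}$. (This is one half of a Gelfand--Graev representation.) We have $\dim\mathcal I=\frac12(p^2-1)$. By (a) and Frobenius reciprocity,
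$$
\mathcal I=\Pi\oplus\Pi',\qquad\dim\Pi'=\tfrac12(p-1).
$$

Let $p\ge11$. Lemma \ref{lem:indep} gives $\dim\cH=\frac12(p^2-1)$, so $\cH\cong\mathcal I$. It also shows that the $\frac12p(p-1)$ functions \eqref{eq:span} are linearly independent. Thus $\eta^p\,\cV_p$ is a subrepresentation of codimension $\frac12(p-1)<p-1$. It must contain every constituent of $\Pi$, and so it equals $\Pi$. This proves (i).

For $p=5$ and $7$, the classical dissections quoted in the introduction give $\dim\cV_p=p-1>\dim\Pi'$. So $\eta^p\,\cV_p$ contains a constituent of $\Pi$, and by dimension equals it. This proves (ii).

For fixed $m\not\equiv0$, the $\cL_{m,x}$ span the $\psi(m)$-eigenspace of $T$. By (a) this eigenspace meets every irreducible constituent nontrivially, which proves (iii).
\end{proof}

\section{The symmetry group for composite moduli}

We now prove Theorem \ref{thm:group}. The prime case is Theorem \ref{thm:main}.

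\subsection{Composite moduli prime to 6}
By \eqref{eq:LA}, $\Gamma_0(N)$ preserves $\cV_N$. For the converse, identify $\Gamma_0(N)\backslash\SL_2(\Z)$ with $\mathbb P^1(\Z/N\Z)$ through bottom rows. Define the \emph{support} of $F=\sum c_{i,a}P_a^\circ\str{A_i}\kappa\in\cH$ to be the set of cosets $\Gamma_0(N)A_i$ such that $c_{i,a}\ne0$ for some $a$ prime to $N$. This is well defined by Lemma \ref{lem:indep} and \eqref{eq:PA}. The support of $F\str A\kappa$ is the image under $A$ of the support of $F$.

By \eqref{eq:span}, the union of the supports of the elements of $\eta^N\cV_N$ is
$$
\Sigma=\{(0:1)\}\cup\{(1:r):r\bmod N\}.
$$
So a matrix $A$ that preserves $\cV_N$ preserves $\Sigma$. Call $(c:d)$ and $(c':d')$ \emph{transverse} if $cd'-c'd$ is a unit modulo $N$. This relation is preserved by $A$. The point $(0:1)$ is transverse to all other points of $\Sigma$. No point $(1:r)$ has this property: if $p$ is a prime factor of $N$, then $(1:r+p)$ is a different point and is not transverse to it. Hence $A$ fixes $(0:1)$, that is, $A\in\Gamma_0(N)$.\qed

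\subsection{Moduli divisible by 2 or 3}\label{sec:six}
Let $(N,6)>1$. For $r\in\Z$ and $N\nmid x$ put
$$
H_{x,r}(z)=\Mh\Big(\frac xN;\frac{z+r}N\Big)=G\Big(0,\frac xN;\frac{z+r}N\Big).
$$
By definition, $\cV_N$ is the space of holomorphic functions in the span of the $H_{x,r}$. For real $u$, the non-holomorphic part of $\Mh(u;z)$ is
\begin{equation}\label{eq:nonhol}
-i\sum_{n>0}\chi_{12}(n)\sin(\pi nu)\big(1-E(n\sqrt{v/6})\big)q^{-n^2/24}.
\end{equation}

\begin{remark}
The non-holomorphic terms of $H_{x,r}$ thus have exponents $-\ell^2/24N$ with $(\ell,6)=1$. Those of $G(a/N,0;Nz)$, the completion attached to $\Phi_{N,a}$, have $\ell=Nn-6a$, which is never prime to $6$. This is why Definition \ref{def:K} does not extend to these moduli. For $N=2,3$ there is only one $x$ up to sign, and $n=1,5,7$ put a non-holomorphic term in every element of the dissection. So $\cV_2=\cV_3=0$.
\end{remark}

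Assume $N\ge4$. For $A=\mat abcd\in\SL_2(\Z)$ let $g_r=(a+rc,N)$. Lemma \ref{lem:cusp} with $M=\mat1r0N$ gives
\begin{equation}\label{eq:HA}
H_{x,r}\str A{1/2}\doteq G\Big(\frac{xc}{g_r},\frac{x'}N;\frac{g_r^2z+g_rh}N\Big)
\end{equation}
for some integers $x'$ and $h$. Every element of $\cV_N$ is $O(|q|^{-1/24N})$, and is multiplied by $e(-1/24)$ under $z\mapsto z+N$.

\smallskip
\emph{Step 1. $\Gamma_0(\rad N)$ preserves $\cV_N$.}
If $\rad N\mid c$ then $g_r=1$ for all $r$, and \eqref{eq:HA} is a multiple of $H_{x',h}$.

\smallskip
\emph{Step 2. Let $s\in\{2,3\}$ and $p\ge5$ be primes dividing $N$. If $s\mid c$ and $p\nmid c$, then $A$ does not preserve $\cV_N$.}
Choose $r_0$ such that $a+r_0c$ is divisible by the full power of $p$ in $N$. Let $\nu$ be a quadratic non-residue modulo $p$, and put
$$
F=\sum_{j=0}^{p-1}e(j\nu/p)\,H_{N/s,\,r_j},\qquad r_j=r_0+24jN/p .
$$
The $n$-th term of \eqref{eq:nonhol} acquires the factor $\sum_je(j(\nu-n^2)/p)=0$, so $F\in\cV_N$. For each summand the first argument in \eqref{eq:HA} is an integer. By Lemma \ref{lem:growth}, the image of the $j$-th summand under $A$ has exact order of growth $|q|^{-g_{r_j}^2/24N}$. Now $g_{r_0}=p\,g_{r_j}$ for $j\neq0$. So the term $j=0$ dominates, and $F\str A{1/2}$ grows too fast to lie in $\cV_N$.

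\smallskip
\emph{Step 3. $\cV_N\ne0$.}
If $N$ has a prime factor $p\ge5$, this follows from Step 2. Otherwise $3\mid N$ or $4\mid N$. Put $\tau=z/N$ and take respectively
$$
\sum_{j=0}^2\Mh\Big(\frac1N+\frac{2j}3;\tau\Big)\qquad\text{or}\qquad
\Mh\Big(\frac12;\tau\Big)-\sqrt2\,e\Big(\frac1{48}\Big)\Mh\Big(\frac14;\tau+\frac12\Big).
$$
These are holomorphic by \eqref{eq:nonhol}, since for $(n,6)=1$ we have
$$
\sum_{j=0}^2e(nj/3)=0,\qquad \sin(\pi n/2)=\sqrt2\,(-1)^{(n^2-1)/24}\sin(\pi n/4).
$$
Their coefficients of $e(-\tau/24)$ are $\frac i2\sum_j\csc(\frac\pi N+\frac{2\pi j}3)=\frac{3i}2\csc\frac{3\pi}N$ and $\frac i2(1-2)$. Both are nonzero.

\smallskip
\emph{Step 4. If $A$ preserves $\cV_N$ and $s\in\{2,3\}$ divides $N$, then $s\mid c$.}
Suppose $s\nmid c$, and let $F\in\cV_N$. Write $F=\sum_rF_r$, with $F_r$ in the span of the $H_{x,r}$ for that $r$. By \eqref{eq:HA} and \eqref{eq:Gt}, the shift $z\mapsto z+N$ multiplies $H_{x,r}\str A{1/2}$ by $e(-\ell^2/24)$, where $\ell=g_r-6xc$. This eigenvalue determines whether $s\mid\ell$, that is, whether $s\mid a+rc$. Since $F\str A{1/2}$ has eigenvalue $e(-1/24)$, we conclude that
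$$
\sum_{r:\ s\mid a+rc}F_r=0 .
$$
The same argument applies to $T^jA$, which replaces $a$ by $a+jc$. Summing over $j$ modulo $s$ gives $F=0$. This contradicts Step 3.

\smallskip
By Steps 4 and 2, any $A$ that preserves $\cV_N$ has $\rad N\mid c$. With Step 1, this completes the proof of Theorem \ref{thm:group}.\qed

\section{Rank mod \texorpdfstring{$N$}{N} identities for all \texorpdfstring{$N$}{N} prime to 6}

\subsection{A closed formula}
Let $N>1$ and $(N,6)=1$. Define
$$
\vartheta(u;z)=q^{1/8}w^{-1/2}(w,q/w,q;q)_\infty,\qquad
\theta_y(u)=(-1)^yq^{y^2/2N}w^y\,\vartheta(Nu+yz;Nz),
$$
and write $\theta_y=\theta_y(0)$. Then $\theta_y(u)$ depends only on $y$ modulo $N$, we have $\theta_{-y}(-u)=-\theta_y(u)$, and $\theta_y=(-1)^yf_{N,y}(z)$ for $0<y<N$. Also
\begin{equation}\label{eq:thshift}
\theta_y(u+1/N)=-\psi(y)\,\theta_y(u),\qquad
\theta_y(u+z/N)=-q^{-1/2N}w^{-1}\theta_{y+1}(u).
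\end{equation}
With $\epsilon=-2\pi iNu$ we have, as $u\to0$,
\begin{equation}\label{eq:taylor}
\theta_0(u)=\epsilon\,\eta(Nz)^3\big(1+O(\epsilon^2)\big),\qquad
\theta_y(u)=\theta_y\big(1+\epsilon Z_y+O(\epsilon^2)\big)\quad(N\nmid y).
\end{equation}
The second expansion defines functions $Z_y(z)$, with $Z_{-y}=-Z_y$.

We need the classical dissection of Euler's product (compare \cite[Lemma 6]{AS}):
\begin{equation}\label{eq:Xi}
\Xi(z):=\chi_{12}(N)\frac{\eta(z/N)}{\eta(Nz)}=1+\sum_{j=1}^{\frac12(N-1)}\frac{\theta_{2j}}{\theta_j}.
\end{equation}
Indeed, the quintuple product identity reads $\eta(z)\vartheta(2u;z)/\vartheta(u;z)=\sum_n\chi_{12}(n)w^{n/2}q^{n^2/24}$. At the point $(jz;Nz)$ it gives
$$
\eta(Nz)\,\frac{\theta_{2j}}{\theta_j}=\chi_{12}(N)\sum_{\ell\equiv6j\ (\mathrm{mod}\ N)}\chi_{12}(\ell)\,q^{\ell^2/24N},
$$
and \eqref{eq:Xi} follows from $\eta(z/N)=\frac12\sum_\ell\chi_{12}(\ell)q^{\ell^2/24N}$.

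\begin{prop}\label{prop:closed}
For all $x$,
\begin{equation}\label{eq:closed}
\frac{\eta(z/N)}{\eta(z)^N}D_x(u;z)=\sum_{j=1}^{\frac12(N-1)}\sum_{y\bmod N}\psi(-3xy)
\frac{\eta(Nz)^3\,\theta_j\theta_{2j}}{\theta_{y-j}(u)\,\theta_y(u)\,\theta_{y+j}(u)}.
\end{equation}
Consequently, for $N\nmid x$,
\begin{equation}\label{eq:closed0}
\begin{split}
\eta(z/N)\,\cR_N(\zeta_N^x,z/N)
={}&\delta(x)\sum_{j=1}^{\frac12(N-1)}\ \sum_{\substack{y\bmod N\\ y\not\equiv0,\pm j}}\psi(-3xy)
\frac{\eta(Nz)^3\,\theta_j\theta_{2j}}{\theta_{y-j}\theta_y\theta_{y+j}}\\
&+\delta(x)\sum_{j=1}^{N-1}\psi(3jx)(Z_j+Z_{2j}).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $Y_x$ be the difference of the two sides of \eqref{eq:closed}. It is meromorphic in $u$, with at most simple poles, all in $\frac1N(\Z z+\Z)$. By \eqref{eq:inv} and \eqref{eq:thshift} we have $Y_x=Y_0|\hs0x$ and $Y_0|\hs10=Y_0$.

By \eqref{eq:res} and \eqref{eq:D}, the coefficient of $1/\epsilon$ on the left of \eqref{eq:closed} is $N-\Xi$ if $N\mid x$, and $-\Xi$ otherwise. On the right, only the quotients with $y\equiv0,\pm j$ have a pole at $u=0$. By \eqref{eq:taylor} they equal
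\begin{equation}\label{eq:deg}
-\frac{\theta_{2j}}{\theta_j\,\epsilon}+O(\epsilon)\quad(y\equiv0),\qquad
\frac1\epsilon\mp(Z_j+Z_{2j})+O(\epsilon)\quad(y\equiv\pm j).
\end{equation}
By \eqref{eq:Xi}, the coefficient of $1/\epsilon$ on the right is $\sum_{j=0}^{N-1}\psi(3jx)-\Xi$, which agrees with the left. So no $Y_x$ has a pole at $u=0$, and hence $Y_0$ is entire.

Since $Y_0$ is fixed by $\hs10$ and $\hs0N$, the function $|Y_0|\,e^{3\pi N(\im u)^2/v}$ is doubly periodic in $u$, and so bounded. Thus $Y_0$ is bounded and tends to $0$ as $\im u\to\infty$. By Liouville's theorem $Y_0=0$, which proves \eqref{eq:closed}. Taking constant terms, with Proposition \ref{prop:mero}(iii) and \eqref{eq:deg}, gives \eqref{eq:closed0}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eta}}
Let $\Lambda$ be the $\Z$-span of the quotients $j(N,\vec n,z)$ satisfying \eqref{eq:cond}, and let $\Lambda'$ be their $\Z[\zeta_N]$-span.

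\smallskip
\emph{Step 1. The right side of \eqref{eq:closed0} lies in $\Lambda'$.}
The quotients in the first line have $n_0=3$ and $\sum_{k\ge1}n_k=-1$, so they satisfy \eqref{eq:cond}. For the second line we use a classical identity. With $Z(u)=-\vartheta'(u)/(2\pi i\,\vartheta(u))$,
$$
Z(u_1)+Z(u_2)+Z(u_3)-Z(u_1+u_2+u_3)
=\frac{\eta^3\,\vartheta(u_1+u_2)\vartheta(u_2+u_3)\vartheta(u_3+u_1)}{\vartheta(u_1)\vartheta(u_2)\vartheta(u_3)\vartheta(u_1+u_2+u_3)}.
$$
(Both sides are elliptic in $u_1$ with the same two simple poles. They have the same residue at $u_1=0$, and both vanish at $u_1=-u_2$.) Replace $z$ by $Nz$ and take $(u_1,u_2,u_3)=(az,bz,cz)$. If $N$ divides none of $a$, $b$, $c$, $a+b+c$, we get
$$
Z_a+Z_b+Z_c-Z_{a+b+c}=\frac{\eta(Nz)^3\,\theta_{a+b}\theta_{b+c}\theta_{c+a}}{\theta_a\theta_b\theta_c\theta_{a+b+c}}\in\Lambda .
$$
We now work modulo $\Lambda$, and put $\Delta=Z_2-Z_1$ and $\Delta_0=Z_1-\Delta$. The triples $(j+1,j-1,-j)$ with $2\le j\le N-2$ give $Z_{j+1}-2Z_j+Z_{j-1}\equiv0$. Hence $Z_j\equiv\Delta_0+j\Delta$ for $1\le j\le N-1$. The triple $(1,1,1)$ gives $2\Delta_0\equiv0$, and then $Z_1+Z_{N-1}=0$ gives $N\Delta\equiv0$. So $Z_j+Z_{2j}\equiv3j\Delta$. Modulo $\Lambda'$, the second line of \eqref{eq:closed0} is therefore
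$$
\delta(x)\,\Delta\sum_{n=1}^{N-1}n\,\psi(nx)=\frac{\delta(x)\,N\Delta}{\psi(x)-1}=-\psi(-x/2)\,N\Delta\equiv0 .
$$

\smallskip
\emph{Step 2. Multiplication by $1/\Xi$ preserves $\Lambda'$.}
Call $\pm j(N,\vec n,z)$ \emph{neutral} if $n_0+\sum_{k\ge1}n_k=0$ and $24\mid n_0+3\sum_{k\ge1}n_k$. Neutral quotients form a group, and multiplication by one of them preserves $\Lambda'$. Each $\theta_{2j}/\theta_j$ is neutral, and by \eqref{eq:Xi},
$$
\Xi(z+r)=1+\sum_{j=1}^{\frac12(N-1)}\psi(3rj^2/2)\,\frac{\theta_{2j}}{\theta_j}.
$$
So it suffices to show that $\prod_{r=0}^{N-1}\Xi(z+r)$ is neutral.

Let $\mu$ be the M\"obius function and $\sigma$ the sum of divisors function. Grouping the integers $n$ by the order $d$ of $\zeta_N^n$, we find
$$
\prod_{r=0}^{N-1}\prod_{n\ge1}(1-\zeta_N^{rn}q^{n/N})
=\prod_{d\mid N}\ \prod_{\substack{n\ge1\\(n,d)=1}}(1-q^n)^{N/d}
=\prod_{t\mid N}(q^t;q^t)_\infty^{\,b_t},\qquad b_t=\mu(t)\sigma(N/t).
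$$
M\"obius inversion gives $\sum_tb_t=N$ and $\sum_tt\,b_t=1$. Hence
$$
\prod_{r=0}^{N-1}\Xi(z+r)=\chi_{12}(N)\prod_{t\mid N}\Big(\frac{\eta(tz)}{\eta(Nz)}\Big)^{b_t},
\qquad\text{where}\quad
\frac{\eta(tz)}{\eta(Nz)}=\prod_{i=1}^{\frac12(N/t-1)}\frac{f_{N,ti}(z)}{\eta(Nz)}.
$$
For this product $n_0+\sum_{k\ge1}n_k=0$. Since $t^2\equiv1\pmod{24}$ for $t\mid N$,
$$
n_0+3\sum_{k\ge1}n_k=\sum_{t\mid N}b_t\Big(\frac Nt-1\Big)\equiv N\sum_{t\mid N}t\,b_t-N=0\pmod{24}.
$$

\smallskip
\emph{Step 3.}
By Steps 1 and 2,
$$
\sum_{m\bmod N}\cK_{N,m}(\zeta_N^x,z)=\chi_{12}(N)\,\Xi(z)^{-1}\,\eta(z/N)\,\cR_N(\zeta_N^x,z/N)\in\Lambda'.
$$
The exponents of $q$ in $j(N,\vec n,z)$ are congruent modulo $1$ to
$$
\frac N{24}\Big(n_0+3\sum_{k\ge1}n_k\Big)+\frac1N\sum_{k\ge1}\frac{k(k-N)}2\,n_k .
$$
Given \eqref{eq:cond}, they lie in $\frac mN+\Z$ exactly when \eqref{eq:condm} holds. Collecting the quotients according to $m$ proves the theorem.\qed

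\subsection{Symmetry of the coefficients}
For a prime $p$ and $p\nmid r$, let
$$
j(p,\pi_r(\vec n),z)=\eta(pz)^{n_0}\prod_{k=1}^{\frac12(p-1)}f_{p,rk}(z)^{n_k},
$$
as in \cite{GS}, where $rk$ is replaced by its least positive residue modulo $p$.

\begin{cor}\label{cor:sym}
For every prime $p>3$ there are finitely many quotients $j(p,\vec n_\ell,z)\in\mathfrak F(0,p)$, polynomials $c_\ell\in\Z[X]$, and signs $\varepsilon_{r,\ell}=\pm1$ such that
$$
\cK_{p,0}(\zeta_p,z)=\sum_\ell\sum_{r=1}^{\frac12(p-1)}\varepsilon_{r,\ell}\,\frac{\sin(\pi/p)}{\sin(r\pi/p)}\,c_\ell(\zeta_p^r)\,j(p,\pi_r(\vec n_\ell),z).
$$
\end{cor}

\begin{proof}
By Theorem \ref{thm:eta} and Galois conjugation of $q$-expansions, there are $h_\ell\in\Z[X]$ such that
$$
\cK_{p,0}(\zeta_p^r,z)=\sum_\ell h_\ell(\zeta_p^r)\,j(p,\vec n_\ell,z)\qquad(1\le r\le p-1).
$$
Apply $A=\mat rbpd\in\Gamma_0(p)$, with $1\le d\le p-1$. By \cite[Theorem 3.6]{GS}, $A$ sends each $j(p,\vec n,z)\in\mathfrak F(0,p)$ to $\pm j(p,\pi_r(\vec n),z)$. With Theorem \ref{thm:G0} this gives, for each $r$,
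$$
\cK_{p,0}(\zeta_p,z)=\frac{\delta(1)}{\delta(r)}\sum_\ell\pm h_\ell(\zeta_p^r)\,j(p,\pi_r(\vec n_\ell),z).
$$
Multiply by $-(\zeta_p^r+\zeta_p^{-r})$ and sum over $1\le r\le\frac12(p-1)$. These multipliers add up to $1$, so the result follows with $c_\ell=-(X+X^{p-1})h_\ell$.
\end{proof}

\section{Concluding remarks}

We have determined the symmetry group of the rank dissection for every modulus, and the associated representation for every prime $p>3$. Since $w$ is free in Theorem \ref{thm:two} and Proposition \ref{prop:closed}, those results also describe the $N$-dissection of $R(w,q)$ when $w$ is not an $N$-th root of unity.

The identities constructed in Section 6 are much longer than those found by computer for $p\le19$, and we do not claim that the quotients in them are linearly independent. It would be useful to have bases of $\cV_p$ adapted to the decomposition in Theorem \ref{thm:rep}. One can also ask for the exact symmetry groups of the crank dissections studied by Sarma \cite{Sa} and of the odd rank dissections studied by Mao \cite{Mao}.

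\begin{thebibliography}{99}
\bibitem{AT} S. Ahlgren and S. Treneer, \emph{Rank generating functions as weakly holomorphic modular forms}, Acta Arith. \textbf{133} (2008), 267--279.
\bibitem{An} N. Andersen, \emph{Vector-valued modular forms and the mock theta conjectures}, Res. Number Theory \textbf{2} (2016), Art. 32.
\bibitem{AB} G. E. Andrews and B. C. Berndt, \emph{Ramanujan's Lost Notebook, Part III}, Springer, 2012.
\bibitem{AH} A. O. L. Atkin and S. M. Hussain, \emph{Some properties of partitions. II}, Trans. Amer. Math. Soc. \textbf{89} (1958), 184--200.
\bibitem{AS} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.
\bibitem{Bon} C. Bonnaf\'e, \emph{Representations of $\SL_2(\mathbb F_q)$}, Springer, 2011.
\bibitem{Bor} N. Borozenets, \emph{Deviation of the rank and crank modulo 11}, arXiv:2305.08751.
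\bibitem{BO} K. Bringmann and K. Ono, \emph{Dyson's ranks and Maass forms}, Ann. of Math. (2) \textbf{171} (2010), 419--449.
\bibitem{BOR} K. Bringmann, K. Ono and R. C. Rhoades, \emph{Eulerian series as modular forms}, J. Amer. Math. Soc. \textbf{21} (2008), 1085--1104.
\bibitem{Dy44} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.
\bibitem{Dy88} F. J. Dyson, \emph{A walk through Ramanujan's garden}, in: Ramanujan Revisited, Academic Press, 1988, 7--28.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.
\bibitem{Ga88} F. G. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition congruences mod 5, 7 and 11}, Trans. Amer. Math. Soc. \textbf{305} (1988), 47--77.
\bibitem{Ga19} F. G. Garvan, \emph{Transformation properties for Dyson's rank function}, Trans. Amer. Math. Soc. \textbf{371} (2019), 199--248.
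\bibitem{GS} F. G. Garvan and R. Sarma, \emph{New symmetries for Dyson's rank function}, arXiv:2301.08960.
\bibitem{HM} D. Hickerson and E. Mortenson, \emph{Dyson's ranks and Appell--Lerch sums}, Math. Ann. \textbf{367} (2017), 373--395.
\bibitem{Ko} O. Kolberg, \emph{Some identities involving the partition function}, Math. Scand. \textbf{5} (1957), 77--92.
\bibitem{Mao} R. Mao, \emph{On the modularity of the odd rank generating functions}, arXiv:2606.21870.
\bibitem{NR} P. Nasri-Roudsari, \emph{On an eleventh order mock theta conjecture of Garvan}, arXiv:2612.25022.
\bibitem{OB} J. N. O'Brien, \emph{Some properties of partitions, with special reference to primes other than 5, 7 and 11}, Ph.D. thesis, Durham University.
\bibitem{On} K. Ono, \emph{The Web of Modularity}, CBMS Regional Conf. Ser. Math. \textbf{102}, Amer. Math. Soc., 2004.
\bibitem{Sa} R. Sarma, \emph{Transformation and symmetries for the Andrews--Garvan crank function}, Hardy--Ramanujan J. \textbf{47} (2024), 1--25.
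\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009), 143--164.
\bibitem{Zw02} S. Zwegers, \emph{Mock Theta Functions}, Ph.D. thesis, Utrecht University, 2002.
\bibitem{Zw19} S. Zwegers, \emph{Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019), Art. 16.
\end{thebibliography}

\end{document}
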